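\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hp}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\title{Infinite Nodal Measure of Clamped Plate\\ Eigenfunctions in Lipschitz Domains}
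\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge2$ we construct a bounded Lipschitz domain, with
$C^\infty$ boundary except at one point, in which every clamped plate
eigenfunction, including the first, has a nodal set of infinite
$(n-1)$-dimensional measure. This behavior is generic among Lipschitz
boundaries with a fixed, sufficiently large Lipschitz constant. Thus the
upper bound of order $\lambda^{1/4}$, known for smooth domains, has no
counterpart in the Lipschitz class, even in the plane.

The proof uses a symmetry of the planar clamped conditions which exchanges
the conformal map of the domain with a Goursat function of the solution.
We prescribe the Goursat function and solve a linear equation for the
domain. This gives a biharmonic function with nodal lines of infinite
length in a Lipschitz graph domain. A Liouville theorem and a packing
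argument transfer the example to eigenfunctions.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain.
This paper concerns the nodal set $Z_u=\{x\in\Omega:u(x)=0\}$ of a nonzero
real weak solution $u\in H^2_0(\Omega)$ of
\begin{equation}\label{main:problem}
 \begin{cases}
 \Delta^2u=\lambda u&\text{in }\Omega,\\
 u=\partial_\nu u=0&\text{on }\partial\Omega.
 \end{cases}
\end{equation}

Yau's conjecture predicts that the nodal set of a Laplace eigenfunction
on a closed manifold has measure comparable to $\sqrt\lambda$. It holds
for analytic metrics by the work of Donnelly and Fefferman \cite{DF88}.
For smooth metrics, Logunov \cite{LogUpper,LogLower} obtained the lower
bound and a polynomial upper bound, and counterexamples to the sharp upper
bound were recently reported in \cite{OpenAI}.

In a Euclidean domain the equation has analytic coefficients, and the
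question is how much regularity the boundary must have. For the Dirichlet
Laplacian, the sharp upper bound was proved for analytic boundaries in
\cite{DF90}. Logunov, Malinnikova, Nadirashvili, and Nazarov \cite{LMNN}
proved it for $C^1$ domains and for Lipschitz domains with small constant.
It was then extended to quasiconvex Lipschitz domains \cite{ZZ} and to
polytopes \cite{CZ}.

For \eqref{main:problem}, the corresponding estimate is
\begin{equation}\label{main:yau}
 \HH^{n-1}(Z_u)\le C_\Omega\lambda^{1/4}.
\end{equation}
It is due to Kukavica \cite{Kukavica} and Lin and Zhu \cite{LZ} for
analytic domains, and to Tian and Yang \cite{TY} for a class of piecewise
analytic domains. Liu, Tian, and Yang \cite{LTY} recently proved it for
all $C^\infty$ domains; see \cite{LT} for mixed boundary conditions.
Plates are known to differ from membranes in other respects. Their nodal
sets can have large voids \cite{EG}, and the first eigenfunction can change
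sign \cite{Sweers}. Near a corner it can do so infinitely often
\cite{Coffman,KKM}. The nodal arcs produced by a corner, which correspond
to Moffatt's eddies \cite{Moffatt}, shrink geometrically and have finite
total length. None of these phenomena conflicts with \eqref{main:yau}.

We show that \eqref{main:yau} fails in Lipschitz domains, and that it can
fail for all eigenfunctions at once.

\begin{theorem}\label{main:infinite}
Let $\Omega_0\subset\R^n$, $n\ge2$, be a bounded connected $C^\infty$
domain, let $p\in\partial\Omega_0$, and let $\varepsilon>0$. There is a
bounded connected Lipschitz domain $\Omega$, equal to $\Omega_0$ outside
$B_\varepsilon(p)$, whose boundary is $C^\infty$ away from $p$ and
differentiable at $p$, such that every nonzero real eigenfunction of
\eqref{main:problem} satisfies
\begin{equation*}
 \HH^{n-1}(Z_u\cap B_r(p))=\infty\qquad\text{for all }r>0.
\end{equation*}
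\end{theorem}

In particular, the fundamental mode of a simply connected planar plate can
have nodal lines of infinite length. There is no analogue for membranes,
whose fundamental mode is positive.

Infinite nodal measure is in fact typical. Write $x=(x',x_n)$, and let
$B'_r$ denote balls in $\R^{n-1}$. Given $L>1$, choose coordinates with
$p=0$, and choose $\varrho>0$ so small that
\begin{equation*}
 \Omega_0=\{x_n>g_0(x')\}\quad\text{in }
 B'_{2\varrho}\times(-4L\varrho,4L\varrho),
 \qquad g_0(0)=0,\quad|\nabla g_0|\le1.
\end{equation*}
Let $\GG$ be the set of $L$-Lipschitz functions on $B'_{2\varrho}$ that
equal $g_0$ outside $B'_\varrho$. It is a complete metric space under the
uniform distance. For $g\in\GG$, replacing $g_0$ by $g$ in the cylinder
gives a bounded connected Lipschitz domain $\Omega_g$.

\begin{theorem}\label{main:generic}
There is an absolute constant $L_0\ge1$ with the following property. If
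$L>L_0$, then for all $g$ in a dense $G_\delta$ subset of $\GG$, every
eigenfunction of $\Omega_g$ has infinite nodal measure in every
neighborhood of every point $(x',g(x'))$ with $|x'|\le\varrho$.
\end{theorem}

Both theorems come from one planar example. For a Lipschitz function $g$,
put $D_g=\{x_n>g(x')\}$.

\begin{theorem}\label{main:model}
There are a number $\beta>1$, a bounded Lipschitz function $h:\R\to\R$
with $h(0)=0$, and a real function $U\in H^2_{\rm loc}(\R^2)$ such that:
\begin{enumerate}
\item[(i)] $h$ is analytic away from $0$, has the same limit at
$\pm\infty$, and satisfies $h'(t)=O(t^{-2})$;
\item[(ii)] $U$ is biharmonic in $D_h$, vanishes outside $D_h$, and is
$O(|z|^2)$ at infinity;
\item[(iii)] $\|U\|_{L^2(B_r)}\le C\exp(-cr^{-\beta})$ for $0<r<1$, and
$\{U>0\}$ has infinite perimeter in $D_h\cap B_r$ for every $r>0$.
\end{enumerate}
\end{theorem}

Thus the boundary doubling estimates of \cite{MRV,LTY} also fail in
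Lipschitz domains. By contrast, conformal mapping and reflection show that
a nonzero harmonic function which vanishes on a Lipschitz arc cannot
vanish to infinite order at an interior point of that arc.

Let $\Phi$ be a conformal map of the upper half-plane $\Hp$. In Goursat's
representation \cite{Musk}, a biharmonic function on $\Phi(\Hp)$ pulls back
to $\re(\overline\Phi f+G)$ with $f,G$ holomorphic. The clamped conditions
amount to the requirement that
\begin{equation}\label{main:duality}
 \overline\Phi\,f'+\overline f\,\Phi'
 \quad\text{extends holomorphically from $\R$ to $\Hp$.}
\end{equation}
Classically one fixes $\Phi$ and solves for $f$. Since
\eqref{main:duality} is symmetric, we can instead fix $f$ and solve a linear
problem for $\Phi$. We take $f$ to decay like $\exp(-c|w|^{-\delta})$ at
$w=0$, and we seek $\Phi$ near the map onto a wedge of opening $\pi\kappa$.
The nodal length is infinite if $\kappa<\delta$. However,
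\eqref{main:duality} forces the sides of the wedge to oscillate with slopes
of order $\delta$. The boundary remains a graph only if these slopes are
less than $\pi\kappa/2$ in one direction. To meet both requirements, we
modulate $f$ by the top eigenfunction of a Hankel operator. The sides then
become saw teeth whose gentle slope is at most about
$\pi\delta/(2\Lambda)$, where $\Lambda>1$ is the eigenvalue.

The example is unstable, so a single small copy of it contributes almost
no nodal measure to an eigenfunction. We therefore pack a piece of the
boundary with copies of many different sizes, and we show that each
eigenfunction resembles a multiple of $U$ near each copy. The constant
$L_0$ obtained in this way is large. We do not determine its optimal value,
and our examples are neither convex nor polygonal.

Section~\ref{sec2} collects the compactness arguments.
Theorem~\ref{main:model} is proved in Section~\ref{sec3}, and the packing
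is carried out in Section~\ref{sec4}. Theorems~\ref{main:infinite}
and~\ref{main:generic} follow in Section~\ref{sec5}.

\section{Compactness and propagation}\label{sec2}

A \emph{clamped solution} for $D_g$ in an open set $O$ is a real function
$u\in H^2_{\rm loc}(O)$ that vanishes outside $D_g$ and satisfies
$\Delta^2u=\lambda u$ in $D_g\cap O$, where $\lambda\ge0$. It is analytic
in $D_g\cap O$. For a cutoff $\chi\in C_c^\infty(O)$, vertical translation
and mollification show that $\chi u\in H^2_0(D_g\cap O)$. Testing with
$\chi^4u$ gives Caccioppoli's inequality
\begin{equation}\label{cmp:cacc}
 \|\chi^2\nabla^2u\|_2+\|\chi\nabla u\|_2
 \le C_\chi(1+\lambda)\|u\|_{L^2(\operatorname{supp}\chi)},
\end{equation}
with $C_\chi$ independent of $g$. Suppose that $g_j,g$ are Lipschitz, that
$g_j\to g$ locally uniformly, and that $\lambda_j\to\lambda$. By
\eqref{cmp:cacc}, any sequence of clamped solutions for $D_{g_j}$ that is
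bounded in $L^2_{\rm loc}$ has a subsequence converging in $L^2_{\rm loc}$
to a clamped solution for $D_g$.

Let $\PP(u;O)$ be the perimeter of $\{u>0\}$ in $O$. If $u$ is analytic and
not identically zero in a connected open set containing $O$, then
\begin{equation}\label{cmp:per}
 \PP(u;O)\le\HH^{n-1}(Z_u\cap O),\qquad \PP(cu;O)=\PP(u;O)\quad(c\ne0);
\end{equation}
see \cite[Proposition~3.62]{AFP}. Moreover, $Z_u$ has locally finite
$\HH^{n-1}$ measure. If $u_j\to u$ in $L^2_{\rm loc}$, then
$1_{\{u_j>0\}}\to1_{\{u>0\}}$ in $L^1_{\rm loc}(O)$. Hence
\begin{equation}\label{cmp:lsc}
 \PP(u;O)\le\liminf_j\PP(u_j;O_j)
\end{equation}
whenever each compact subset of $O$ lies in $O_j$ for large $j$.

Put $\|u\|_{x,r}^2=|B_r|^{-1}\int_{B_r(x)}u^2$. With the constants
$\vartheta,\eta$ of the next lemma, we say that $u$ has \emph{low order} at
$(x,r)$ if
\begin{equation*}
 \|u\|_{x,\vartheta r}\ge\vartheta^{5/2}\|u\|_{x,r}>0.
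\end{equation*}
We say that $g$ is \emph{flat} at $(x,r)$ if $|g(y')-x_n|\le\eta r$ for
$|y'-x'|<r$. The lemma is a compactness argument of the kind used by Simon
\cite{Simon} and by Avellaneda and Lin \cite{AL}.

\begin{lemma}\label{cmp:three}
There are $\vartheta,\eta\in(0,1/4)$, depending only on $n$, such that the
following holds. Let $u\in L^2(B_r(x))$ be a clamped solution for $D_g$ with
$\lambda r^4\le\eta$. If $g$ is flat and $u$ has low order at $(x,r)$, then
\begin{equation}\label{cmp:step}
 \|u\|_{x,\vartheta^2r}>\vartheta^{9/4}\|u\|_{x,\vartheta r},\qquad
 \int_{B_{\vartheta r}(x)}u(y)(y_n-x_n)_+^2\,dy\ne0.
\end{equation}
If $g$ is flat at $(x,s)$ for all $s\in[r_1,r]$, then also
\begin{equation}\label{cmp:growth}
 \|u\|_{x,t}\le C_n(t/s)^{9/4}\|u\|_{x,s}\qquad(r_1\le s\le t\le r).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. First let $g=0$ and $\lambda=0$, and suppose that
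$\|u\|_{0,1}\le1$ and $\|u\|_{0,\vartheta}\ge\vartheta^{5/2}$. Boundary
regularity \cite{ADN} and the clamped conditions give
$u=a(y_n)_+^2+O(|y|^3)$ in $B_{1/2}$. For small $\vartheta$ it follows that
$|a|\ge c\vartheta^{1/2}$. Thus
\begin{equation*}
 |u-a(y_n)_+^2|\le C\vartheta^{1/2}|a|\,|y|^2\quad\text{in }B_\vartheta.
\end{equation*}
Fix $\vartheta$ so small that this implies \eqref{cmp:step}. If no $\eta$
worked, normalized counterexamples would converge in $L^2_{\rm loc}(B_1)$ to
a function of this kind that violates \eqref{cmp:step}.

Finally, \eqref{cmp:step} shows that $u$ has low order at
$(x,\vartheta r)$. Iteration gives \eqref{cmp:growth}.
\end{proof}

\begin{lemma}\label{cmp:liouville}
Let $g$ be a bounded Lipschitz function. The clamped solutions for $D_g$ in
$\R^n$ with $\lambda=0$ and $\|u\|_{0,R}=O(R^{9/4})$ as $R\to\infty$ form a
space of dimension at most one.
\end{lemma}

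\begin{proof}
Choose $j_0$ so that $g$ is flat at $(0,R)$ for $R\ge R_0=\vartheta^{-j_0}$.
A nonzero $u$ in the space has low order at $(0,\vartheta^{-j})$ for
infinitely many $j$, since otherwise it would grow at least like $R^{5/2}$.
By Lemma~\ref{cmp:three}, it has low order at $(0,R_0)$. Hence the linear
functional $u\mapsto\int_{B_{\vartheta R_0}}u\,(y_n)_+^2\,dy$ is injective.
\end{proof}

\section{The conformal construction}\label{sec3}

For a holomorphic function $F$, write $F^*(w)=\overline{F(\bar w)}$.
Throughout this section,
\begin{equation*}
 r=|w|,\qquad \xi=-iw,\qquad a=9/10,
\end{equation*}
so that $\re\xi\ge0$ on $\overline\Hp$. The first lemma is a concrete case
of the relation between Hankel eigenvectors and unimodular functions found
by Adamyan, Arov, and Krein \cite{AAK}.

\begin{lemma}\label{con:hankel}
There are $\Lambda>1$ and a zero-free holomorphic function $b=b^*$ in
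$\{|\zeta|<1/a\}$ such that
\begin{equation}\label{con:psi}
 \psi(\zeta):=\frac{b(1/\zeta)}{\zeta\,b(\zeta)}
 =\psi_+(\zeta)+\psi_-(\zeta),\qquad
 \psi_-(\zeta)=\frac1\Lambda\sum_{k\ge1}\frac{a^k}{k\,\zeta^k},
\end{equation}
for $a<|\zeta|<1/a$, where $\psi_+$ is holomorphic in $\{|\zeta|<1/a\}$.
\end{lemma}

\begin{proof}
The operator with kernel $(1-st)^{-1}$ on $L^2(0,a)$ is compact and
self-adjoint. Its kernel is positive, so its largest eigenvalue $\Lambda$
has an eigenfunction $b\ge0$. Testing with a constant gives
\begin{equation*}
 \Lambda\ge\frac1a\sum_{k\ge1}\frac{a^{2k}}{k^2}>a+\frac{a^3}4>1.
\end{equation*}
The identity $\Lambda b(\zeta)=\int_0^ab(t)(1-t\zeta)^{-1}dt$ extends $b$ to
$\{|\zeta|<1/a\}$ and shows that $\re b>0$ there. Since
$\Lambda\psi_-(\zeta)=\int_0^a(\zeta-t)^{-1}dt$,
\begin{equation*}
 \frac{b(1/\zeta)}\zeta-b(\zeta)\psi_-(\zeta)
 =\frac1\Lambda\int_0^a\frac{b(t)-b(\zeta)}{\zeta-t}\,dt.
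\end{equation*}
The right side is holomorphic in $\{|\zeta|<1/a\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:model}]
Put $\beta=(1+\Lambda)/2$. We choose a small number $\delta>0$, then a large
even integer $J$ depending on $\delta$, and then a large number $\ell$
depending on both. Except in Step~6, all constants $c,C$ and all implied
constants are independent of these three parameters unless indicated.
Set
\begin{equation*}
 \kappa=\delta/\beta,\qquad \omega(r)=1+r^{\kappa-1},\qquad
 N=N(r)=Jr^{-\delta}.
\end{equation*}
For $r\le J$ we have $N\ge J^{1-\delta}$, which exceeds any prescribed power
of $1/\delta$.

\step{Step 1. The wedge.}
For $k\ge0$, let $s_k=e^{-k\delta^2}$ and
$v_k=\frac13\int_{s_{k+1}}^{s_k}t^\kappa\,dt$. Define
\begin{equation*}
 \Phi_0(w)=w+\sum_{k\ge0}\frac{v_k}{w+is_k},\qquad
 V=\Phi_0'=1+\sum_{k\ge0}\frac{v_k}{(s_k+\xi)^2}.
\end{equation*}
Suppose that $|\arg\xi|\le5\pi/6$. The last sum differs from
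$\frac13\int_0^1t^\kappa(t+\xi)^{-2}dt$ by at most
\begin{equation*}
 C\delta^2\int_0^1\frac{t^\kappa\,dt}{t^2+r^2}\le C\delta^2r^{\kappa-1}.
\end{equation*}
Since $\int_0^\infty t^\kappa(t+\xi)^{-2}dt
=\frac{\pi\kappa}{\sin\pi\kappa}\xi^{\kappa-1}$, we obtain
\begin{equation}\label{con:V}
 V=\tfrac13\xi^{\kappa-1}(1+O(\delta^2))+e,\qquad
 e=1-\frac13\int_1^\infty\frac{t^\kappa\,dt}{(t+\xi)^2}=O(1).
\end{equation}
On $\overline\Hp$ we have $|e-1|\le1/2$, and the first term has positive
real part. Hence, on $\overline\Hp\setminus\{0\}$,
\begin{equation}\label{con:Vbounds}
 \re V\ge\tfrac12,\qquad |V|\asymp\omega,\qquad |wV'|\le C\omega,\qquad
 |\arg V|\le\tfrac\pi2(1-\kappa)+C\delta^2.
\end{equation}
The derivative bound follows from Cauchy's estimate in the larger sector.

\step{Step 2. The Goursat function.}
Put
\begin{equation*}
 \rho_j=\ell^{J-j}\quad(1\le j<J),\qquad
 \rho_j=(J/j)^{1/\delta}\quad(j\ge J).
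\end{equation*}
For large $\ell$ we have $\rho_j\ge r(N/j)^{1/\delta}$ for all $j$, with
equality for $j\ge J$. Define
\begin{gather*}
 f_0=w\prod_{j\ge1}\frac w{w+i\rho_j},\qquad
 E=\prod_{k\ge0}\Bigl(1+\frac{s_k^2}{w^2}\Bigr)^2,\\
 \Theta=\prod_{j<J}\frac{w-i\rho_j}{w+i\rho_j},\qquad
 \zeta=\prod_{j\ge J}\frac{w-i\rho_j}{w+i\rho_j},\qquad
 f=f_0\,E\,b(\zeta).
\end{gather*}
Since $|\zeta|\le1$ on $\overline\Hp\setminus\{0\}$, the function $f$ is
holomorphic near this set. Its derivative vanishes at the poles $is_k$ of
$\Phi_0^*$. From $E^*=E$, $\zeta^*=1/\zeta$, and $f_0^*=f_0/(\Theta\zeta)$,
we get
\begin{equation}\label{con:fstar}
 f^*=f\,\Theta^{-1}\psi(\zeta)\qquad\text{where }a<|\zeta|<1/a.
\end{equation}
As $J$ is even, $\Theta=-1+O(\delta)$ for $r\le J$ when $\ell$ is large. Set
\begin{equation*}
 \NN=\frac{wf_0'}{f_0}=1+\sum_{j\ge1}\frac{\rho_j}{\rho_j+\xi},\qquad
 \sigma(r)=\sum_{j\ge J}\frac{\rho_j}{r^2+\rho_j^2}.
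\end{equation*}

Let $w\in\overline\Hp$ and $0<r\le J$. Then
$|\rho_j+\xi|^2\ge r^2+\rho_j^2$. Every term of $\NN$ has positive real
part, and this real part is at least $1/2$ if $\rho_j\ge r$. Also
$\sum_{j>N}(N/j)^{1/\delta}\le1+2\delta N$. Therefore
\begin{equation}\label{con:N}
 \re\NN\ge N/2,\qquad\text{and}\qquad |\NN|\le CN\ \text{ if }r\le1.
\end{equation}
The function $t\mapsto(t/N)^{1/\delta}/(1+(t/N)^{2/\delta})$ is unimodal with
maximum $1/2$. Comparison with its integral gives
\begin{equation}\label{con:sigma}
 r\sigma(r)\le\frac12+\frac{\pi\delta N}{2\cos(\pi\delta/2)}
 \le\frac\pi2\,\delta N(1+C\delta).
\end{equation}
For large $\ell$, the indices $j<J$ contribute at most $1$ to
$\sum_jr\rho_j/(r^2+\rho_j^2)$. Hence
\begin{equation}\label{con:derivs}
 |w\NN'|\le C\delta N,\qquad |\zeta'|\le2\sigma(r).
\end{equation}
For real $w$ we have, in addition,
\begin{equation}\label{con:real}
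 \re\NN\ge\int_0^\infty\frac{dt}{1+(t/N)^{2/\delta}}\ge N,\qquad
 |\im\NN|\le C\delta N,\qquad \zeta'=2i\sigma\zeta.
\end{equation}
If $|\re w|\ge r/2$ or $r\ge2$, then for large $J$,
\begin{equation*}
 \Bigl|\frac{wE'}E\Bigr|\le C\sum_k\frac{s_k^2}{r^2+s_k^2}
 \le C\delta^{-2}\bigl(1+\log_+(1/r)\bigr)\le\delta N.
\end{equation*}
At such points, \eqref{con:N}--\eqref{con:derivs} give
\begin{equation}\label{con:logder}
 wf'/f=\NN\,(1+O(\delta)).
\end{equation}

\step{Step 3. The integral operator.}
For a small absolute constant $c_1$, put
\begin{equation*}
 d(r)=\frac{c_1r}{\delta N(r)},\qquad
 K=\{w:|w|\le J,\ \im w\ge d(|w|)\},
\end{equation*}
and let $\Gamma=\partial K$, oriented counterclockwise. For large $J$, the
ratio $d(r)/r$ is uniformly small. The curve $\Gamma$ consists of two side
arcs issuing from $0$, on which $|dt|\le2\,d|t|$, and an arc of $\{|t|=J\}$.
Formula \eqref{con:logder} holds on $\Gamma\setminus\{0\}$.

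We claim that $|\zeta|\ge0.95$ at all nonzero points of $\overline\Hp$
outside the interior of $K$. If $r<J$, integration of $\zeta'$ along a
vertical segment gives $|\zeta|\ge1-2d(r)\sigma(r/2)\ge1-Cc_1$. If $r\ge J$,
then $|\zeta-1|\le2r^{-1}\sum_{j\ge J}\rho_j\le C\delta$. This proves the
claim and fixes $c_1$. In the lower half-plane $|\zeta|\ge1$. Consequently
$\psi_-\circ\zeta$ is bounded and holomorphic outside $K$, including at
infinity.

Let $X$ be the Banach space of holomorphic functions on $\Hp$ with
$\|Y\|=\sup|Y|/\omega<\infty$. For $Y\in X$, define
\begin{equation*}
 A_Y=\frac{fY}{f'\Theta},\qquad
 \CC_Y(w)=\frac1{2\pi i}\int_\Gamma
 \frac{A_Y(t)\,\psi_-(\zeta(t))}{t-w}\,dt\quad(w\notin\Gamma),\qquad
 \TT Y=(\CC_Y')^*\big|_{\Hp}.
\end{equation*}
On $\Gamma$ we have $|A_Y(t)|\le C\|Y\|\,m(|t|)$, where
$m(r)=r\omega(r)/N(r)$.

Since $\omega$ decreases and $r\omega$ increases,
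$|t|\omega(|t|)/(|t|^2+r^2)\le\omega(r)/|t|$. For large $J$ it follows that
\begin{equation}\label{con:far}
 \int_\Gamma\frac{m(|t|)\,|dt|}{|t|^2+r^2}
 \le\omega(r)\int_\Gamma\frac{|dt|}{|t|N(|t|)}
 \le C\delta^{-1}J^{\delta-1}\omega(r)\le\delta^2\omega(r).
\end{equation}
Let $\im w\le0$, and let $\Gamma_r$ be the part of $\Gamma$ where
$r/2\le|t|\le2r$. On the side arcs
$|t-w|\ge\max\{||t|-r|,d(|t|)\}$, and on the circular arc $|t-w|\ge\im t$.
Thus $\int_{\Gamma_r}|t-w|^{-2}|dt|\le C/d(r)$. Since
$m/d=\delta\omega/c_1$, and \eqref{con:far} controls the rest of $\Gamma$,
\begin{equation}\label{con:kernel}
 \int_\Gamma\frac{m(|t|)\,|dt|}{|t-w|^2}\le C\delta\,\omega(r)
 \qquad(\im w\le0,\ w\ne0).
\end{equation}
Hence $\TT$ is a conjugate-linear operator on $X$ with
$\|\TT\|\le C\delta\le1/2$. The function $\TT Y$ is holomorphic across
$\R\setminus\{0\}$. For $r\ge2J$ it satisfies
$|\TT Y|\le C_{\delta,J}\|Y\|r^{-2}$, uniformly in $\ell$.

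\step{Step 4. The poles outside $K$.}
By \eqref{con:fstar}, $f^*$ has simple poles at $i\rho_j$, $j<J$. As
$\ell\to\infty$, at $w=i\rho_j$ we have
\begin{equation*}
 \frac{wf'}f\to j+\frac12,\qquad \psi(\zeta)\to\psi(1)=1,\qquad
 \frac{\operatorname{Res}\Theta^{-1}}{2i\rho_j}\to(-1)^{j-1}.
\end{equation*}
Therefore $f'(i\rho_j)\ne0$, and
\begin{equation*}
 \mu_j:=-\rho_j^{-2}\operatorname*{Res}_{i\rho_j}\frac{f^*}{f'}
 \longrightarrow(-1)^{j-1}\frac4{2j+1}.
\end{equation*}
For $\alpha\in\mathbb C^{J-1}$, set
\begin{equation*}
 \Pi=\sum_{j<J}\frac{\overline{\alpha_j}\,\rho_j^2}{w-i\rho_j},\qquad
 S=(\Pi^*)'=\sum_{j<J}\frac{\alpha_j\rho_j^2}{(\rho_j+\xi)^2},\qquad
 Y=(I-\TT)^{-1}(V+S).
\end{equation*}
The function $\Pi+f^*Y/f'$ is regular at these poles exactly when
\begin{equation}\label{con:system}
 \overline{\alpha_j}=\mu_j\,Y(i\rho_j)\qquad(1\le j<J).
\end{equation}
This is a real-affine system for $\alpha$. Since $Y=V+S+\TT Y$, its
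coefficients converge as $\ell\to\infty$ to those of
\begin{equation*}
 \overline{\alpha_j}=(-1)^{j-1}\frac4{2j+1}
 \Bigl(1+\sum_{k<j}\alpha_k+\frac{\alpha_j}4\Bigr).
\end{equation*}
The limit system is triangular and invertible. Substitution shows that its
solution is
\begin{equation*}
 \alpha_j^0=\frac2j\quad(j\text{ odd}),\qquad
 \alpha_j^0=-\frac2{j-1}\quad(j\text{ even}).
\end{equation*}
For large $\ell$, let $\alpha=\alpha^0+o(1)$ solve \eqref{con:system}.

Given $w\in\overline\Hp$, choose $j<J$ with $\log\rho_j$ nearest to
$\log r$, and put $\tau=\rho_j^2/(\rho_j+\xi)^2$. Uniformly in $w$,
\begin{equation*}
 S=\frac2j\,\tau+o(1)\quad(j\text{ odd}),\qquad
 S=\frac2{j-1}(1-\tau)+o(1)\quad(j\text{ even}).
\end{equation*}
Here $|\tau|\le1$. Also $\re\tau\ge-1/8$, because this is the minimum of
$(1-y^2)/(1+y^2)^2$. For $r\le J$ we have $j=J-1$. Hence
\begin{equation}\label{con:S}
 |S|\le5,\qquad \re S\ge-0.3,\qquad\text{and}\qquad
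 |S|\le\delta^2\ \text{ if }r\le J.
\end{equation}
It follows that $\|Y\|\le C$ and $|\TT Y|\le C\delta\omega$. Together with
\eqref{con:Vbounds}, this gives, on $\overline\Hp\setminus\{0\}$,
\begin{equation}\label{con:Y}
 \re Y\ge\tfrac15-C\delta\omega,\qquad |Y|\asymp\omega,\qquad\text{and}\qquad
 Y=V(1+O(\delta))\ \text{ if }r\le J.
\end{equation}

\step{Step 5. The boundary is a Lipschitz graph.}
We claim that
\begin{equation}\label{con:angle}
 \re Y(x)\ge c\delta\,|Y(x)|\qquad(x\in\R\setminus\{0\}).
\end{equation}
Put $r=|x|$. If $\omega(r)\le c_2/\delta$, with $c_2$ a small absolute
constant, then \eqref{con:angle} follows from \eqref{con:Y}. Suppose that
$\omega(r)>c_2/\delta$. Then $r<1$, and \eqref{con:V} gives
\begin{equation}\label{con:vertical}
 \arg V(x)=\tfrac\pi2\sgn x+O(\delta),\qquad
 \overline{V(x)}/V(x)=-1+O(\delta).
\end{equation}

Let $A_0(t)=-tV(t)/\NN(t)$. On $\Gamma$ we have $A_Y=A_0(1+O(\delta))$. By
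\eqref{con:kernel}, replacing $A_Y$ by $A_0$ changes $\CC_Y'(x)$ by
$O(\delta^2\omega(r))$. Next we replace $A_0(t)$ by $A_0(x)$. By
\eqref{con:Vbounds}, \eqref{con:N}, and \eqref{con:derivs}, we have
$|A_0|\le Cm$ and $|A_0'|\le C\omega/N$ in the upper half-disc of radius
$J$. Therefore
\begin{equation*}
 \int_{\Gamma_r}\frac{|A_0(t)-A_0(x)|}{|t-x|^2}\,|dt|
 \le\frac{C\omega(r)}{N(r)}\int_{\Gamma_r}\frac{|dt|}{|t-x|}
 \le C\omega(r)\frac{\log N(r)}{N(r)}\le\delta^2\omega(r).
\end{equation*}
By \eqref{con:far}, the rest of $\Gamma$ contributes at most
$C\delta^2\omega(r)+Cm(r)/r\le C\delta^2\omega(r)$. Cauchy's formula for the
exterior of $K$ now gives
\begin{equation*}
 \CC_Y'(x)=-A_0(x)\,(\psi_-\circ\zeta)'(x)+O(\delta^2\omega(r)).
\end{equation*}
From \eqref{con:psi} and \eqref{con:real},
\begin{equation*}
 (\psi_-\circ\zeta)'(x)
 =-\frac{2i\sigma}\Lambda\,\frac{a\bar\zeta}{1-a\bar\zeta}.
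\end{equation*}
Take complex conjugates, and use \eqref{con:sigma}, \eqref{con:real},
\eqref{con:S}, and \eqref{con:vertical}. We obtain
\begin{equation}\label{con:sawtooth}
 \frac{Y(x)}{V(x)}
 =1-\frac{2ix\sigma}{\Lambda\re\NN}\,\frac{a\zeta}{1-a\zeta}+O(\delta^2).
\end{equation}
Since $\re\frac z{1-z}\ge-\frac12$ for $|z|<1$, and
$r\sigma/\re\NN\le\frac\pi2\delta(1+C\delta)$,
\begin{equation*}
 -C\delta\le\sgn(x)\arg\frac{Y(x)}{V(x)}
 \le\frac{\pi\delta}{2\Lambda}+C\delta^2.
\end{equation*}
Combining this with \eqref{con:Vbounds} and \eqref{con:vertical} yields
\begin{equation*}
 \frac\pi2-C\delta\le\sgn(x)\arg Y(x)
 \le\frac\pi2-\frac{\pi\delta}2\Bigl(\frac1\beta-\frac1\Lambda\Bigr)
 +C\delta^2.
\end{equation*}
As $\beta<\Lambda$, this proves \eqref{con:angle} for small $\delta$.

Define
\begin{equation*}
 \Psi=\Phi_0^*+\Pi+\CC_Y,\qquad
 \Phi=\Psi^*\quad\text{on }\overline\Hp\setminus\{0\}.
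\end{equation*}
Then $\Phi'=V+S+\TT Y=Y$. The bound $|Y|\le C\omega$ shows that $\Phi$
extends continuously to $0$. At infinity, $\Phi-w$ decays like $r^{-1}$ and
$\Phi'-1$ decays like $r^{-2}$. By \eqref{con:angle}, $\Phi$ maps $\R$
homeomorphically onto a Lipschitz graph, with $\re\Phi$ increasing. The
argument principle on large half-discs shows that $\Phi$ maps $\Hp$
conformally onto the region above this graph. Thus
$z=\Phi(w)-\Phi(0)$ maps $\Hp$ onto a domain $D_h$, where $h(0)=0$ and $h$
satisfies (i). Integration of \eqref{con:Y} along rays, using
\eqref{con:V}, gives $|z|\asymp r^\kappa/\kappa$ for small $r$.

\step{Step 6. The biharmonic function.}
In this step constants may depend on $\delta,J,\ell$. On
$\overline\Hp\setminus\Gamma$, put
\begin{equation}\label{con:H}
 H=f'\Psi+f\,\Theta^{-1}Y
 \bigl(\psi_+(\zeta)+1_{\overline\Hp\setminus K}\,\psi_-(\zeta)\bigr).
\end{equation}
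The inner boundary value of $\CC_Y$ on $\Gamma$ exceeds the outer one by
$A_Y\psi_-(\zeta)$. Hence $H$ is holomorphic across $\Gamma\setminus\{0\}$.
It has no poles at the points $is_k$, since $f'(is_k)=0$. Outside $K$ we
have $H=f'\Psi+f^*Y$ by \eqref{con:fstar}, and \eqref{con:system} removes the
poles at $i\rho_j$, $j<J$. Thus $H$ is holomorphic near
$\overline\Hp\setminus\{0\}$, and
$H=\overline\Phi f'+\overline f\Phi'$ on $\R\setminus\{0\}$.

Choose $G$ with $G'=-H$, and set
\begin{equation*}
 \widetilde U=\re(\overline\Phi f+G),\qquad U(z)=\widetilde U(w).
\end{equation*}
Then $U$ is biharmonic in $D_h$, and
\begin{equation}\label{con:grad}
 2\partial_w\widetilde U=\overline\Phi f'+\overline fY-H
\end{equation}
vanishes on $\R\setminus\{0\}$. At infinity $f=O(r)$, $f'=O(1)$, and
$H=O(r)$, so $U=O(|z|^2)$.

Near $0$ we have $|f_0|\le2^{1-N(2r)}$ in $\overline\Hp$, while
$\log|E|\le C\log^2(1/r)$ in a full punctured disc. With \eqref{con:N},
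\eqref{con:derivs}, and Cauchy's estimate for $E'$, this gives
$|f|+|f'|\le C\exp(-cr^{-\delta})$. The function $\Psi-w$ is the Cauchy
transform of a finite measure, so it is locally integrable in the plane.
Writing $B_r^+=B_r\cap\Hp$, we conclude from \eqref{con:H} and
\eqref{con:grad} that
\begin{equation*}
 \|\nabla\widetilde U\|_{L^1(B_r^+)}\le C\exp(-cr^{-\delta}).
\end{equation*}
The function $\widetilde U$ is constant on each half-axis. By the trace
inequality, the two constants differ by at most
$Cr^{-1}\|\nabla\widetilde U\|_{L^1(B_r^+)}$, so they are equal. Adjust $G$
to make them zero. The planar Sobolev inequality then gives
$\|\widetilde U\|_{L^2(B_r^+)}\le C\exp(-cr^{-\delta})$.

Extend $U$ by zero. Changing variables on dyadic annuli, and recalling that
$\delta/\kappa=\beta$, we get
\begin{equation*}
 \|U\|_{L^2(B_s)}\le C\exp(-cs^{-\beta})\qquad(0<s<1).
\end{equation*}
Away from the origin, $U$ is smooth up to $\partial D_h$ and vanishes there
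with its gradient. It is therefore a clamped solution in
$\R^2\setminus\{0\}$. By \eqref{cmp:cacc} on dyadic annuli, $\nabla U$ and
$\nabla^2U$ also decay faster than any power in $L^2$. Cutting off near the
origin shows that $U\in H^2_{\rm loc}(\R^2)$. This proves (ii) and the first
part of (iii).

\step{Step 7. The nodal lines.}
Let $w=re^{i\phi}$ with $\pi/6\le\phi\le\pi/3$ and $r$ small. Then $w$ lies
in the interior of $K$. Since $\overline{\Phi(w)}=\Psi(\bar w)$, formulas
\eqref{con:H} and \eqref{con:grad} give
\begin{equation*}
 2\partial_w\widetilde U
 =f'(w)\bigl(\Psi(\bar w)-\Psi(w)\bigr)+O(r^{\kappa-1}|f|).
\end{equation*}
Integration of \eqref{con:V} along the circular arc from $\bar w$ to $w$
gives
\begin{equation*}
 \Phi_0(w)-\Phi_0(\bar w)=-\tfrac23\phi\,r^\kappa(1+O(\delta)).
\end{equation*}
The distances from $t\in\Gamma$ to $w$ and $\bar w$ are at least
$c(|t|+r)$. Hence \eqref{con:far} gives
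$|\CC_Y(\bar w)-\CC_Y(w)|\le C\delta^2r^\kappa$. The contribution of $\Pi$
is $O(r)$. Therefore
\begin{equation*}
 \Psi(\bar w)-\Psi(w)=-\tfrac23\phi\,r^\kappa(1+O(\delta)).
\end{equation*}
By \eqref{con:N} and \eqref{con:logder},
\begin{equation}\label{con:phase}
 r\partial_r\log|f|=\partial_\phi\arg f=\re\frac{wf'}f\ge\frac N4,\qquad
 \Bigl|\frac{wf'}f\Bigr|\le CN.
\end{equation}
Thus $|f'|\le C\partial_r|f|$ and $|f|/r\le\delta\,\partial_r|f|$. It follows
that
\begin{equation*}
 \partial_r\widetilde U
 =-\tfrac23\phi\,\partial_r(r^\kappa\re f)
 +O(\delta r^\kappa\partial_r|f|).
\end{equation*}
By Step~6 and interior estimates, $\widetilde U\to0$ along each of these
rays. Integrating from the origin, we obtain
\begin{equation*}
 \widetilde U=-\tfrac23\phi\,r^\kappa\bigl(\re f+O(\delta|f|)\bigr).
\end{equation*}
So $\widetilde U$ has the sign of $-f$ wherever $f$ is real. By
\eqref{con:phase}, it changes sign at least $cN(r)$ times on each arc
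$\{|w|=r,\ \pi/6<\phi<\pi/3\}$. Slicing by circles gives
\begin{equation*}
 \PP(\widetilde U;\Hp\cap\{r<|w|<2r\})\ge crN(r).
\end{equation*}
On this annulus $|\Phi'|\asymp r^{\kappa-1}$. The perimeter of $\{U>0\}$ in
its image is therefore at least $cJr^{\kappa-\delta}$. This tends to infinity
as $r\to0$, which completes the proof.
\end{proof}

\section{Boundary profiles}\label{sec4}

Fix $h$ and $U$ from Theorem~\ref{main:model}, and put
$L_0=\max\{1,\Lip h\}$. The first lemma produces a periodic graph containing
many accurate copies of $h$. Their total size is bounded below independently
of the accuracy.

\begin{lemma}\label{pro:packing}
There is $C_0=C_0(n)\ge1$ with the following property. For every $R\ge1$,
there are a $1$-periodic $L_0$-Lipschitz function $\gamma$ and finitely many
disjoint intervals $(a_i-\epsilon_i,a_i+\epsilon_i)\subset(0,1)$ such that
$\sum_i\epsilon_i\ge1/C_0$ and
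\begin{align}
 |\gamma(a_i+t)-\gamma(a_i)|&\le\tfrac\eta4\max\{|t|,C_0\epsilon_i\}
 &&(t\in\R),\label{pro:flat}\\
 |\gamma(a_i+\epsilon_it)-\gamma(a_i)-\epsilon_ih(t)|&\le\epsilon_i/R
 &&(|t|\le R).\label{pro:close}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 1. One copy.}
Put $q=h-h(\infty)$ and $\eta'=\eta/32$. Choose $C_1\ge1$ so that
$|q|\le\eta'C_1$ everywhere and $|q'(t)|\le\eta'$ for $|t|\ge C_1$. We modify
$q$ outside $[-C_1,C_1]$. On a long, fine grid, join consecutive values of
$q$ by a segment of slope $\pm\eta'$ and a horizontal segment. Beyond the
grid, go to zero with slope $\pm\eta'$. This gives a compactly supported
function $q_R$ with
\begin{equation*}
 |q_R-q|\le\frac1{4R},\qquad |q_R|\le\eta'C_1,\qquad
 \int|q_R'|\le\int|q'|.
\end{equation*}
Choose $R'>\max\{R,2C_1\}$ with $\operatorname{supp}q_R\subset(-R',R')$. Let
$F$ be the union of the nondegenerate closed intervals in
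$\{2C_1\le|t|\le R'\}$ on which $q_R$ is constant. Then $\pm R'\in F$, and
\begin{equation}\label{pro:cost}
 |[-R',R']\setminus F|\le C_2:=4C_1+\frac1{\eta'}\int|q'|.
\end{equation}
The constant $C_2$ does not depend on $R$. Considering separately
$|t-t_0|\ge C_1$ and $|t-t_0|<C_1$, we also get
\begin{equation}\label{pro:cone}
 |q_R(t)-q_R(t_0)|\le2\eta'|t-t_0|\qquad(t_0\in F,\ t\in\R).
\end{equation}

\step{Step 2. Iteration.}
Start with $\gamma_0=0$ and $F_0=[0,1]$, and repeat everything with period
one. Suppose that $F_m$ is a finite union of closed intervals, on each of
which $\gamma_m$ is constant. Divide $F_m$ into intervals
$I=[a_I-R'\epsilon_I,a_I+R'\epsilon_I]$, and set
\begin{equation*}
 \gamma_{m+1}(t)=\gamma_m(t)
 +\sum_I\epsilon_I\,q_R\Bigl(\frac{t-a_I}{\epsilon_I}\Bigr),\qquad
 F_{m+1}=\bigcup_I(a_I+\epsilon_IF).
\end{equation*}
For $m\ge1$, take the division so fine that
$|\gamma_{m+1}-\gamma_m|\le2^{-m}\epsilon_{I'}/(4R)$ for all intervals $I'$
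used earlier. Each $\gamma_m$ is $L_0$-Lipschitz, and
\begin{equation}\label{pro:invariant}
 |\gamma_m(t)-\gamma_m(t_0)|\le2\eta'|t-t_0|\qquad(t_0\in F_m,\ t\in\R).
\end{equation}
To pass from $m$ to $m+1$ in \eqref{pro:invariant}, split the segment from
$t_0$ to $t$ at the endpoints of the intervals $I$ that contain $t_0$ or $t$.
Use \eqref{pro:cone} inside these intervals, and use \eqref{pro:invariant}
on the remaining piece.

Each step multiplies $|F_m|$ by $|F|/(2R')<1$. Stop when $|F_m|\le1/2$, and
let $\gamma$ be the resulting function. Let $(a_i,\epsilon_i)$ list all the
pairs $(a_I,\epsilon_I)$ used. By \eqref{pro:cost},
$C_2\sum_i\epsilon_i\ge1/2$. The intervals
$(a_i-\epsilon_i,a_i+\epsilon_i)$ are disjoint because $F$ misses $(-1,1)$.

After the $i$th copy has been inserted, later steps change the function by
at most $\epsilon_i/(4R)$. This gives \eqref{pro:close}. By
\eqref{pro:cost}, $F$ contains a point $t_*$ with $|t_*|\le C_2$. Applying
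\eqref{pro:invariant} with $t_0=a_i+\epsilon_it_*$, just after the insertion,
gives
\begin{equation*}
 |\gamma(a_i+t)-\gamma(a_i)|\le2\eta'(|t|+2C_2\epsilon_i)+\epsilon_i.
\end{equation*}
This implies \eqref{pro:flat} for large $C_0$.
\end{proof}

\begin{lemma}\label{pro:recognition}
For every $M>0$ there is $R\ge C_0$ with the following property. Let
$x=(x',g(x'))$ and $0<\epsilon\le r_0/R$. Let $u\in L^2(B_{r_0}(x))$ be a
clamped solution for $D_g$ with $\lambda r_0^4\le\eta$, of low order at
$(x,r_0)$. Suppose that $g$ is flat at $(x,r)$ for
$C_0\epsilon\le r\le r_0$, and that
\begin{equation*}
 |g(x'+\epsilon y')-g(x')-\epsilon h(y_1)|\le\epsilon/R\qquad(|y'|\le R).
\end{equation*}
Then $\PP(u;D_g\cap B_\epsilon(x))\ge M\epsilon^{n-1}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $R_j\to\infty$. Put
\begin{equation*}
 v_j(y)=\frac{u_j(x_j+\epsilon_jy)}{\|u_j\|_{x_j,C_0\epsilon_j}}.
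\end{equation*}
By \eqref{cmp:growth}, $\|v_j\|_{0,t}\le Ct^{9/4}$ for $C_0\le t\le R_j$.
The rescaled eigenvalues tend to zero, and the rescaled graphs converge
locally uniformly to $y_n=h(y_1)$. A subsequence of $v_j$ therefore converges
in $L^2_{\rm loc}$ to a clamped biharmonic function $v$ in
$D=\{y_n>h(y_1)\}$, with $\|v\|_{0,C_0}=1$ and $\|v\|_{0,t}=O(t^{9/4})$. By
Lemma~\ref{cmp:liouville}, $v=c\,U(y_1,y_n)$ with $c\ne0$. Hence
$\PP(v;D\cap B_1)=\infty$, whereas \eqref{cmp:lsc} gives
$\PP(v;D\cap B_1)\le M$.
\end{proof}

\section{Nodal measure of eigenfunctions}\label{sec5}

Fix $L>L_0$. For $g\in\GG$, let $\lambda_k(g)$ be the $k$th eigenvalue of
$\Omega_g$. Let $\EE_k(g)$ be the set of $L^2$-normalized real
eigenfunctions with eigenvalue at most $\lambda_k(g)$, extended by zero.

Suppose that $g_j\to g$ in $\GG$. The min-max principle, with compactly
supported test functions, gives $\limsup\lambda_k(g_j)\le\lambda_k(g)$.
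Thus any sequence $u_j\in\EE_k(g_j)$ is bounded in $H^2(\R^n)$, and
\begin{equation}\label{nod:compact}
 \text{a subsequence of $u_j$ converges in $L^2(\R^n)$ to an element of }
 \EE_k(g).
\end{equation}
For a ball $B'\subset B'_\varrho$, put
$O(B')=B'\times(-3L\varrho,3L\varrho)$ and
\begin{equation*}
 \UU(k,M,B')=\{g\in\GG:\PP(u;\Omega_g\cap O(B'))>M
 \text{ for all }u\in\EE_k(g)\}.
\end{equation*}
By \eqref{nod:compact} and \eqref{cmp:lsc}, this set is open in $\GG$.

To apply Lemma~\ref{pro:recognition}, we need boundary points at which an
eigenfunction vanishes only to second order.

\begin{lemma}\label{nod:hadamard}
Let $g\in\GG$ be smooth with $\Lip g<L$, and let
$0\le\chi\in C_c^\infty(B'_\varrho)$ be nonzero. For all but countably many
small $t$, no eigenfunction of $\Omega_{g+t\chi}$ satisfies $\Delta u=0$ on
the whole graph over $\{\chi>0\}$.
\end{lemma}

\begin{proof}
Write $\Omega_t=\Omega_{g+t\chi}$. Each $\lambda_k(g+t\chi)$ is strictly
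increasing in $t$. Indeed, it is nondecreasing by min-max. Suppose that it
takes the same value at $s<t$. Choose a nonzero combination of the first $k$
eigenfunctions of $\Omega_t$ that is orthogonal to the first $k-1$
eigenfunctions of $\Omega_s$. This combination is an eigenfunction of
$\Omega_s$ and vanishes on an open subset of $\Omega_s$, which contradicts
analyticity.

Pull the problem back to $\Omega_g$ by diffeomorphisms
$x\mapsto x+t\mathbf X(x)$, where $\mathbf X=\chi e_n$ near the graph. The
resulting quadratic forms depend analytically on $t$. By the Rellich--Kato
theorem \cite[Chapter~VII, \S\S3.5, 4.8, 6.5]{Kato}, for small $t$ the
eigenvalues are given by analytic functions $\mu_i(t)$, with an analytic
orthonormal basis of eigenfunctions $u_i(t)$. No $\mu_i$ is constant, since
by strict monotonicity a given number is an eigenvalue for only countably
many $t$. Hence all $\mu_i'(t)$ are nonzero outside a countable set.

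Differentiating the boundary conditions in $t$ gives $\dot u_i=0$ and
$\partial_\nu\dot u_i=-(\mathbf X\cdot\nu)\Delta u_i$ on $\partial\Omega_t$.
Green's formula then yields Hadamard's identity
\begin{equation*}
 -\int_{\partial\Omega_t}(\mathbf X\cdot\nu)\,\Delta u_i\,\Delta u_j\,dS
 =\mu_i'(t)\,\delta_{ij}\qquad\text{whenever }\mu_i(t)=\mu_j(t).
\end{equation*}
Outside the countable set, the form on the left is nondegenerate on every
eigenspace. This proves the lemma.
\end{proof}

\begin{proposition}\label{nod:density}
Let $g\in\GG$ be smooth with $\Lip g<L$. For every ball
$B'\subset B'_\varrho$ and all $k,M$, there is a smooth
$\tilde g\in\UU(k,M,B')$ with $\Lip\tilde g<L$, such that $\tilde g-g$ is
compactly supported in $B'$ and arbitrarily small in the uniform norm.
\end{proposition}

\begin{proof}
A smooth function can be made constant near a given point by an arbitrarily
small change, supported in an arbitrarily small ball, which increases its
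slope by a factor arbitrarily close to one. It suffices to compose it with a
smooth radial map that collapses a much smaller ball to its center. We call
this operation flattening.

\step{Step 1. Points of low order.}
Flatten $g$ so that it is constant on a ball $B''\Subset B'$. Then apply
Lemma~\ref{nod:hadamard} with $\chi$ supported in $B''$. We may now assume
that $|\nabla g|\le\eta/8$ on $B''$, and that no eigenfunction has
$\Delta u\equiv0$ on the graph over $B''$.

The set $\EE_k(g)$ is a finite union of finite-dimensional spheres of
functions smooth up to the boundary. Hence there are $c>0$ and finitely many
points $p_l=(p_l',g(p_l'))$, with $p_l'\in B''$, such that every
$u\in\EE_k(g)$ satisfies $|\Delta u(p_l)|\ge c$ for some $l$. At such a
point,
\begin{equation*}
 u(p_l+y)=\tfrac12\Delta u(p_l)(y\cdot\nu)^2+O(|y|^3)
 \quad\text{in }\Omega_g.
\end{equation*}
Thus $\|u\|_{p_l,\vartheta r}/\|u\|_{p_l,r}\to\vartheta^2$ as $r\to0$,
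uniformly in $u$. Fix $r_0$ so small that these ratios exceed
$\vartheta^{5/2}$ at $r=r_0$, that $\lambda_k(g)r_0^4<\eta$, and that the
balls $B_{3r_0}(p_l)$ are disjoint and contained in $O(B'')$.

By \eqref{nod:compact}, there is $s\in(0,r_0)$, as small as we wish, such
that the following holds for all $\tilde g\in\GG$ with
$\|\tilde g-g\|_\infty\le s$. We have $\lambda_k(\tilde g)r_0^4\le\eta$, and
for each $u\in\EE_k(\tilde g)$ there is an index $l$ such that
\begin{equation}\label{nod:low}
 u\text{ has low order at }(x,r_0)\quad\text{whenever }|x-p_l|\le2s.
\end{equation}

\step{Step 2. Insertion of the profile.}
Flatten $g$ near each $p_l'$. This gives a smooth function $g_1$ with
$\|g_1-g\|_\infty\le s/2$, $\Lip g_1<L$, and $|\nabla g_1|\le\eta/4$ on
$B''$, which is constant on each ball $B'_{4d}(p_l')$ for some $d\le s/4$.
Let $0\le\chi\le1$ be a smooth cutoff supported in these balls and equal to
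one on each $B'_{2d}(p_l')$.

Let $M'$ be large. Take $R$ from Lemma~\ref{pro:recognition} for $M'$, and
take $\gamma,a_i,\epsilon_i$ from Lemma~\ref{pro:packing} for this $R$. Put
\begin{equation*}
 \tilde g(x')=g_1(x')+\tau\chi(x')\,\gamma(x_1/\tau).
\end{equation*}
For small $\tau>0$ we have $\|\tilde g-g\|_\infty\le s$ and
$\Lip\tilde g\le\max\{\Lip g_1,L_0+O(\tau)\}<L$.

Fix $u\in\EE_k(\tilde g)$, and choose $l$ as in \eqref{nod:low}. Consider a
point $x=(x',\tilde g(x'))$ and a scale $\epsilon$ with
\begin{equation}\label{nod:centers}
 x'\in B'_d(p_l'),\qquad x_1\in\tau(a_i+\mathbb Z),\qquad
 \epsilon=\tau\epsilon_i.
\end{equation}
Then $|x-p_l|\le2s$. For $C_0\epsilon\le r\le d$, the function $\tilde g$ is
flat at $(x,r)$ by \eqref{pro:flat}. For $d\le r\le r_0$ it is flat because
$|\nabla g_1|\le\eta/4$ and $\tilde g-g_1=O(\tau)$. If $\tau R\le d$, then
\eqref{pro:close} supplies the remaining hypothesis of
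Lemma~\ref{pro:recognition}. Therefore
\begin{equation*}
 \PP(u;\Omega_{\tilde g}\cap B_\epsilon(x))\ge M'\epsilon^{n-1}.
\end{equation*}

\step{Step 3. Summation.}
For each $i$, there are at least $c_nd/\tau$ admissible values of $x_1$
within $d/2$ of the first coordinate of $p_l$. For each such value, choose
at least $c_n(d/\epsilon)^{n-2}$ points \eqref{nod:centers} whose projections
are $2\epsilon$-separated. All the resulting balls are disjoint, because the
intervals in Lemma~\ref{pro:packing} are disjoint. Summing gives
\begin{equation*}
 \PP(u;\Omega_{\tilde g}\cap O(B'))
 \ge c_nM'd^{n-1}\sum_i\epsilon_i\ge\frac{c_nM'd^{n-1}}{C_0}.
\end{equation*}
The numbers $d$ and $C_0$ do not depend on $M'$. Hence
$\tilde g\in\UU(k,M,B')$ if $M'$ is large and $\tau$ is then small. Since
this set is open, we may finally replace $\gamma$ by a mollification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:infinite}]
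Take $L=L_0+1$, and take $\varrho$ so small that the coordinate cylinder
lies in $B_\varepsilon(p)$. Choose disjoint balls $B'_k$, with closures in
$B'_\varrho\setminus\{0\}$, that shrink to the origin. Starting from $g_0$,
Proposition~\ref{nod:density} gives smooth functions $g_k\in\UU(k,k,B'_k)$
with $g_k-g_{k-1}\in C_c^\infty(B'_k)$. Choose the increments so small that
$|g_k-g_{k-1}|\le|x'|^2$, and that the limit $g$ remains in each of the open
sets $\UU(k,k,B'_k)$. Then $g\in\GG$ is smooth away from the origin and
differentiable at the origin. Put $\Omega=\Omega_g$.

A normalized eigenfunction $u$ belongs to $\EE_k(g)$ for all large $k$. By
\eqref{cmp:per}, $\HH^{n-1}(Z_u\cap O(B'_k))>k$ for these $k$. Fix $r>0$.
For large $k$, the sets $(\Omega\cap O(B'_k))\setminus B_r(p)$ lie in one
compact subset of $\Omega$, in which $Z_u$ has finite measure. Hence
$\HH^{n-1}(Z_u\cap B_r(p))=\infty$.
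\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:generic}]
Smooth functions with Lipschitz constant less than $L$ are dense in $\GG$.
Indeed, given $g\in\GG$ and a small $s>0$, put $v=(1-s)(g-g_0)$ and
$v_s=\sgn(v)(|v|-s)_+$. Then $v_s$ is compactly supported in $B'_\varrho$,
and $\Lip(g_0+v_s)\le(1-s)L+s<L$. It remains to mollify $v_s$.

By Proposition~\ref{nod:density}, every $\UU(k,M,B')$ is therefore open and
dense. Intersect these sets over all positive integers $k,M$ and all balls
$B'\subset B'_\varrho$ with rational center and radius. By Baire's theorem
the intersection is a dense $G_\delta$. For $g$ in it, every eigenfunction
has infinite nodal measure in every $O(B')$. Given a neighborhood of
$(x',g(x'))$, choose $B'$ so that it contains the graph over
$\overline{B'}$. The part of $\Omega_g\cap O(B')$ outside this neighborhood
is relatively compact in $\Omega_g$ and carries finite nodal measure. This
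proves the theorem.
\end{proof}

The construction also shows that, among smooth domains, the constant in
\eqref{main:yau} is not controlled by the Lipschitz character.

\begin{corollary}
Let $L>L_0$. There are smooth functions $g_j\in\GG$, converging uniformly to
$g_0$, such that $\lambda_1(g_j)$ is bounded and the first eigenfunctions
$u_j$ of $\Omega_{g_j}$ satisfy $\HH^{n-1}(Z_{u_j})\to\infty$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{nod:density} to $g_0$ with $k=1$ and $M=j$, and use
\eqref{cmp:per}.
\end{proof}

\end{document}
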